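# Divergence of Euler-type methods for the stochastic Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Euler's method has diverging moments for scalar stochastic differential equations and stochastic reaction–diffusion equations with superlinear coefficients. The known proofs need a superlinear lower bound on the nonlinearity. The convection term of the Navier–Stokes equations has no such bound, and it has been open whether methods that treat it explicitly diverge. We prove that they do. The result holds on the torus in every dimension $d\ge2$, for every viscosity and initial value, and uniformly in the spatial resolution, provided that additive noise excites a fixed finite set of modes. It covers the explicit, linear-implicit, exponential and accelerated exponential Euler methods, as well as implicit–explicit multistep methods. All moments diverge double exponentially as the step size tends to zero. For each sufficiently small fixed step size, the approximations tend to infinity with probability one and have no invariant distribution. The multilevel Monte Carlo approximations of the mean energy also diverge with probability one. The same conclusions hold for the periodic stochastic Burgers and Kuramoto–Sivashinsky equations.

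*Keywords:* rare events, stochastic Navier–Stokes equations, strong and weak divergence, multilevel Monte Carlo. *MSC:* 60H35, 65C30.

## 1. Introduction

Let $d\ge2$ and $\nu,T\in(0,\infty)$. Let $(H,\|\cdot\|)$ be the space of square integrable, divergence-free vector fields with mean zero on $(\mathbb R/2\pi\mathbb Z)^d$, and let $\mathcal P$ be the orthogonal projection onto $H$. Let $\xi\in H$, and let $W$ be a Wiener process in $H$ with trace-class covariance $Q$. The stochastic Navier–Stokes equations read
$$
dX_t=\big(\nu\Delta X_t-\mathcal P[(X_t\cdot\nabla)X_t]\big)\,dt+dW_t,\qquad X_0=\xi. \tag{1}
$$
In this introduction, $Q$ is diagonal in the Fourier basis and positive on the modes $0<|k|\le K$, where $K$ is a number that depends only on $d$. By the energy inequality, $\|X_T\|$ has finite moments of all orders. For $d\ge3$ this refers to the martingale solutions obtained by Galerkin approximation.

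The cheapest standard discretizations of (1) evaluate the convection term explicitly. Let $P_M$ be the projection onto the modes $|k|\le M$, let $h=T/N$, and set $Y_0^{N,M}=P_M\xi$ and
$$
Y^{N,M}_{n+1}=SP_M\big(Y^{N,M}_n-h\,\mathcal P[(Y^{N,M}_n\cdot\nabla)Y^{N,M}_n]+W_{(n+1)h}-W_{nh}\big). \tag{2}
$$
The choice $S=(I-\nu h\Delta)^{-1}$ gives the linear-implicit Euler method, and $S=e^{\nu h\Delta}$ gives the exponential Euler method. For the deterministic equations with $d=2$ and small $h$, the linear-implicit method is stable for all times and approximates the invariant measures; see Gottlieb et al. [7].

Noise can destroy such stability. Hutzenthaler, Jentzen and Kloeden [10] showed that Euler's method for scalar equations with superlinear coefficients grows double exponentially on events whose probabilities are only exponentially small. Its moments therefore diverge. In [11] they showed, for $dX_t=-X_t^5\,dt$ with a Gaussian initial value, that the coarse levels of the multilevel Monte Carlo method [5, 9] sample these rare events and cause almost sure divergence. Beccari et al. [1] extended moment divergence to polynomial reaction–diffusion equations with space-time white noise. Recently, Liu and Wu [14] treated dissipative reaction terms and arbitrarily smooth noise on a fixed Galerkin space. They obtained moment divergence both as $h\to0$ and as $n\to\infty$. Loss of ergodicity under Euler discretization goes back to Roberts and Tweedie [17] and Mattingly, Stuart and Higham [15].

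These divergence results have motivated truncated and tamed methods for the Navier–Stokes, Burgers and Kuramoto–Sivashinsky equations; see, for example, [12, 13, 16]. They do not apply to these equations, however. They concern scalar coefficients whose size is at least $|x|^\alpha/c$ for large $|x|$, with $\alpha>1$. The convection term is orthogonal to the velocity and vanishes on every shear flow, however large. It may also move a large state to high frequencies, where $SP_M$ damps or removes it. To our knowledge, it has remained open whether the moments of (2) diverge.

We answer this question. Theorem 2.1 below yields a constant $C$ such that
$$
\inf_{M\ge4K}\mathbb E\big[\|Y_N^{N,M}\|^p\big]\ge\exp\big(p\,2^{N/3}-CN^9\big) \tag{3}
$$
for all $p>0$ and all large $N$. Thus (2) diverges strongly and numerically weakly, and no relation between $N$ and $M$ prevents this. If $h$ is small and fixed, $M\ge 4K$, and the recursion is continued beyond time $T$, then the same theorem gives
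$$
\liminf_{n\to\infty}2^{-n/3}\ln\|Y_n^{N,M}\|>0\qquad\text{almost surely.} \tag{4}
$$
By comparison, for $d=2$ the exact solution is uniquely ergodic [8]. Finally, Theorem 3.1 shows that the multilevel Monte Carlo approximations of $\mathbb E[\|X_T\|^2]$ built on (2) diverge almost surely.

Computations that require moment bounds, long-time averages or multilevel sampling therefore need a different treatment of the convection term. For $d=2$, truncated methods [16] and semi-implicit methods [2, 6] are available. Our results are restricted to additive noise and periodic boundary conditions. We have not optimized $K$ or the exponents in (3), and the time until (4) becomes visible may be very long.

We now describe the proof. As in [10, 11], we construct rare events of double exponential growth. The new part is the growth mechanism. Instead of bounding the nonlinearity from below, we view three steps of the method as a polynomial in the Gaussian increments. Integration by parts bounds its $L^2$-norm from below by its averaged derivatives in the noise directions. We differentiate twice in the second increment and twice in the first. A suitable linear combination of these derivatives is a *nonnegative* quadratic form in the state, and it dominates the energy of the low modes (Lemma 2.5). The high modes therefore cannot cancel the low ones. It follows that three steps square the size of the low modes, up to a factor of order $h^7$. Differentiation along forced modes is familiar from the bracket computations in [4, 8], where it serves a different purpose. To pass from $L^2$-norms to probabilities we use the inequality of Carbery and Wright [3].

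Section 2 contains the main theorem and its proof. Section 3 treats the multilevel Monte Carlo method, and Section 4 treats the Burgers and Kuramoto–Sivashinsky equations. Lemma 2.5 is proved in the Appendix.

## 2. Divergence of Euler-type methods

We work in the following setting. Let $d\ge2$, and let $e_1,\dots,e_d$ be the standard basis. For $v,w\in\mathbb C^d$, write $v\cdot w=\sum_iv_iw_i$ and $|v|^2=v\cdot\bar v$. For $k\in\mathbb Z^d\setminus\{0\}$ let $k^\perp=\{v\in\mathbb C^d:k\cdot v=0\}$, and put $0^\perp=\{0\}$. Let $\pi_k$ be the orthogonal projection onto $k^\perp$.

Fix $\gamma\in(0,1]$ and a norm $|\cdot|_*$ on $\mathbb R^d$ with $\gamma|x|\le|x|_*\le|x|$. Put $\Lambda_M=\{k\in\mathbb Z^d:|k|_*\le M\}$, so that both spherical and cubic truncations are allowed. Let $H_M$ be the real Hilbert space of fields
$$
u=\sum_{k\in\Lambda_M}u_ke^{\mathrm ik\cdot x},\qquad u_k\in k^\perp,\quad u_{-k}=\overline{u_k},\qquad \|u\|^2=\sum_k|u_k|^2 .
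$$
For $K\in\mathbb N$ and $M\ge4K$, let $\Pi$ be the projection in $H_M$ onto the modes $|k|\le K$. Define
$$
b_j(v,w)=\pi_j\big[(v\cdot j)w+(w\cdot j)v\big],\qquad B(u,u')_j=\mathrm i\sum_{k+l=j}b_j(u_k,u'_l).
$$
Then $B$ is symmetric and $\frac12B(u,u)=\mathcal P[(u\cdot\nabla)u]$.

Let $\kappa\in(0,1]$, and let $g\colon[0,\infty)\to(0,\infty)$ be a nonincreasing $C^2$-function with
$$
\sup_{z\ge0}\big(|(\ln g)'(z)|+z|(\ln g)''(z)|\big)<\infty. \tag{5}
$$
For $h\in(0,1]$ put $g_k=g(h|k|^2)$ and $s_k=g_k\mathbf 1_{\Lambda_M}(k)$. Let $S$ be the Fourier multiplier with symbol $s_k$. Let $R$ be a multiplier with a real even symbol $\rho_k$ such that $|\rho_k|\le1/\kappa$ for $|k|\le K$. Set
$$
\Phi(u)=Ru-\tfrac h2SB(u,u),\qquad u\in H_M.
$$

Let $m\in\mathbb N_0$, and let $\Phi_1,\dots,\Phi_m\colon H_M\to H_M$ be arbitrary polynomial maps of degree at most two. By a *scheme* we mean an $H_M$-valued process $(Y_n)_{n\ge0}$, adapted to a filtration $(\mathcal F_n)$, such that
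$$
Y_n=V_n+\zeta_n,\qquad V_n=\Phi(Y_{n-1})+\sum_{i=1}^m\Phi_i(Y_{n-1-i}),\qquad n>m. \tag{6}
$$
Here the $\zeta_n$ are identically distributed centered Gaussian vectors in $H_M$, each $\zeta_n$ is independent of $\mathcal F_{n-1}$, and
$$
\mathbb E\big[\langle\zeta_n,u\rangle^2\big]\ge\kappa h\|\Pi u\|^2\qquad\text{for all }u\in H_M. \tag{7}
$$
The starting values $Y_0,\dots,Y_m$ are arbitrary, and no upper bound on the noise is assumed.

**Theorem 2.1 (Double exponential divergence).** *There is a $K\in\mathbb N$, depending only on $d$ and $\gamma$, with the following property. There are $h_0,C\in(0,\infty)$, depending only on $d,\gamma,g,\kappa$, such that every scheme with $h\le h_0$ and $M\ge4K$ satisfies*
$$
\mathbb P\big[\|\Pi Y_n\|\ge\exp\big(2^{(n-m)/3}\big)\big]\ge\exp(-Ch^{-9})\qquad\text{for all }n\ge m+2 \tag{8}
$$
*and*
$$
\liminf_{n\to\infty}2^{-n/3}\ln\|\Pi Y_n\|>0\qquad\text{almost surely.} \tag{9}
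$$
*In particular, the recursion (6) has no stationary solution.*

We prove the theorem in Section 2.2.

**Corollary 2.2 (Strong and weak divergence).** *Let $K$ be as in Theorem 2.1, and fix $T,p>0$ and $g,\kappa,m$. For each large $N$, let $Y^N$ be a scheme with $h=T/N$ and any resolution $M_N\ge4K$. Then every $H$-valued random variable $X$ with $\mathbb E[\|X\|^p]<\infty$ satisfies*
$$
\lim_{N\to\infty}\mathbb E\big[\|X-Y^N_N\|^p\big]=\lim_{N\to\infty}\big|\mathbb E[\|X\|^p]-\mathbb E[\|Y_N^N\|^p]\big|=\infty .
$$

*Proof.* By (8), $\mathbb E[\|Y_N^N\|^p]\ge\exp(p2^{(N-m)/3}-C(N/T)^9)\to\infty$. Now use $\|y\|^p\le2^p(\|x-y\|^p+\|x\|^p)$. ∎

### 2.1. Examples

The following spectral Galerkin discretizations of (1) have the form (6).

| Method | $g(z)$ | $m$ |
|---|---|---|
| Explicit Euler | $1$ | $0$ |
| Linear-implicit Euler | $(1+\nu z)^{-1}$ | $0$ |
| Exponential Euler | $e^{-\nu z}$ | $0$ |
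| Accelerated exponential Euler | $(1-e^{-\nu z})/(\nu z)$ | $0$ |
| Crank–Nicolson/Adams–Bashforth | $3/(2+\nu z)$ | $1$ |

In each case $\ln g$ is smooth on $[0,\infty)$, its first derivative is bounded, and its second derivative is $O(z^{-2})$ at infinity. This gives (5).

The vector $\zeta_n$ is a multiplier applied to a Wiener increment, or a stochastic convolution over one step. On the modes $|k|\le K$, these multipliers and $R$ tend to the identity as $h\to0$. Hence, if $Q\ge\kappa_0\Pi$ for some $\kappa_0>0$, all assumptions hold for small $h$, with a $\kappa$ independent of $h$ and $M$. Thus Theorem 2.1 implies (3) and (4).

### 2.2. Proof of Theorem 2.1

In this subsection $c$ and $C$ denote positive constants that depend only on $d,\gamma,g,\kappa$. We take $h$ so small that $s_k\ge g(0)/2$ for $|k|\le K$. Derivatives of polynomials on $H_M$ are extended complex multilinearly to the complexification of $H_M$.

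Let $a=\alpha e^{\mathrm ip\cdot x}$ with $0<|p|\le K$ and $\alpha\in p^\perp$. We have $D\Phi(u)a=Ra-hSB(u,a)$ and $D^2\Phi=-hSB$. Since $u_0=0$,
$$
(D\Phi(u)a)_p=\rho_p\alpha,\qquad (D\Phi(u)a)_{p+k}=-\mathrm ih\,s_{p+k}\,b_{p+k}(u_k,\alpha)\quad(k\ne0). \tag{10}
$$

A *probe* is a tuple $\tau=(p,q,\alpha,\beta,\chi)$ with $p,q\in\mathbb Z^d\setminus\{0\}$ and $\alpha,\beta,\chi\in\mathbb R^d$ such that $r:=p+q\ne0$ and $\alpha\cdot p=\beta\cdot q=\chi\cdot r=0$. For $v\in k^\perp$ and $u\in H_M$, put
$$
\mu_\tau(k,v)=\chi\cdot b_r\big(b_{p+k}(v,\alpha),\,b_{q-k}(\bar v,\beta)\big),\qquad F_\tau(u)=\sum_ks_{k+p}s_{k-q}\,\mu_\tau(k,u_k).
$$

**Lemma 2.3 (Second derivative of two steps).** *Let $\tau$ be a probe with $|p|,|q|,|r|\le K$, and let $a=\alpha e^{\mathrm ip\cdot x}$ and $a'=\beta e^{\mathrm iq\cdot x}$. For $z\in H_M$ let $\Psi_z(u)=\chi\cdot\Phi(\Phi(u)+z)_r$. Then*
$$
D^2\Psi_z(u)[a,a']=\mathrm ih^3s_rF_\tau(u)+c_\tau,
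$$
*where $c_\tau\in\mathbb C$ depends on neither $u$ nor $z$.*

*Proof.* The field $w=D^2\Phi[a,a']$ is supported on the frequency $r$ and does not depend on $u$ or $z$. The chain rule gives
$$
D^2\Psi_z(u)[a,a']=\chi\cdot\big(D\Phi(\Phi(u)+z)w\big)_r-hs_r\,\chi\cdot B\big(D\Phi(u)a,D\Phi(u)a'\big)_r .
$$
By (10), the first term is $\rho_r\,\chi\cdot w_r$. The second term is a sum over the pairs of frequencies $(p+k,q-k)$. By (10) and $u_{-k}=\overline{u_k}$, the pair with $k=0$ contributes a constant, and the others contribute $-hs_r\,\mathrm i(-\mathrm ih)^2F_\tau(u)$. ∎

Given finitely many probes and real weights $\lambda_\tau$, define
$$
\varphi(k,v)=-\tfrac12\sum_\tau\lambda_\tau s_{k+p}s_{k-q}\operatorname{Re}\mu_\tau(k,v),\qquad F(u)=\sum_k\varphi(k,u_k)=-\tfrac12\sum_\tau\lambda_\tau\operatorname{Re}F_\tau(u).
$$
Each $\varphi(k,\cdot)$ is a Hermitian form on $k^\perp$. Choose real orthonormal bases $\mathcal A_p=\mathcal A_{-p}$ of $p^\perp$, and put
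$$
\psi(k,v)=\sum_{0<|p|\le K}\sum_{\alpha\in\mathcal A_p}s_{k+p}^2\,\varphi\big(k+p,b_{k+p}(v,\alpha)\big),\qquad G(u)=\sum_k\psi(k,u_k).
$$

**Lemma 2.4 (Second derivative of one further step).** *For $z\in H_M$ let $\Theta_z(u)=F(\Phi(u)+z)$. Then*
$$
\sum_{0<|p|\le K}\sum_{\alpha\in\mathcal A_p}D^2\Theta_z(u)[\alpha e^{\mathrm ip\cdot x},\alpha e^{-\mathrm ip\cdot x}]=2h^2G(u)+2\sum_{0<|p|\le K}\sum_{\alpha\in\mathcal A_p}\varphi(p,\rho_p\alpha).
$$

*Proof.* Let $a=\alpha e^{\mathrm ip\cdot x}$. Since $b_0=0$, we have $D^2\Phi[a,\bar a]=0$. Write $D\Phi(u)a=w'+\mathrm iw''$ with $w',w''\in H_M$. The parallelogram law gives
$$
D^2\Theta_z(u)[a,\bar a]=2F(w')+2F(w'')=\sum_j\big[\varphi(j,(D\Phi(u)a)_j)+\varphi(j,(D\Phi(u)\bar a)_j)\big].
$$
Insert (10) and sum over $p$ and $\alpha$. ∎

**Lemma 2.5 (Positivity).** *There are finitely many probes and weights, depending only on $d$, and an integer $K\ge3$, depending only on $d$ and $\gamma$, such that the following holds. All the probes satisfy $|p|,|q|,|r|\le K$. For all $h$ below a positive threshold depending only on $d,\gamma,g$, and all $M\ge4K$,*
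$$
G(u)\ge g(0)^4\|\Pi u\|^2\qquad\text{for all }u\in H_M .
$$

The proof is in the Appendix. From now on, the probes, the weights and $K$ are those of Lemma 2.5.

By (7), each $\zeta_n$ has the law of
$$
\zeta=\zeta'+\sqrt{\kappa h}\,Z, \tag{11}
$$
where $Z$ is standard Gaussian on $\Pi H_M$ and $\zeta'$ is an independent centered Gaussian vector.

**Lemma 2.6 (Gaussian integration by parts).** *Let $\Psi\colon H_M\to\mathbb C$ be a polynomial, let $v\in H_M$, and let $a,a'$ lie in the complexification of $\Pi H_M$. Then*
$$
\big|\mathbb E\,D^2\Psi(v+\zeta)[a,a']\big|\le\frac{3\|a\|\|a'\|}{\kappa h}\big(\mathbb E|\Psi(v+\zeta)|^2\big)^{1/2}.
$$

*Proof.* For real $a,a'$, two integrations by parts in $Z$ give
$$
\kappa h\,\mathbb E\,D^2\Psi(v+\zeta)[a,a']=\mathbb E\big[\Psi(v+\zeta)\big(\langle Z,a\rangle\langle Z,a'\rangle-\langle a,a'\rangle\big)\big].
$$
The second factor has $L^2$-norm at most $\sqrt2\|a\|\|a'\|$. Splitting complex directions into real and imaginary parts costs at most a factor $2$. ∎

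Note that $V_n$ is $\mathcal F_{n-1}$-measurable. Conditional expectations given $\mathcal F_{n-1}$ are computed by freezing the past and integrating over $\zeta_n,\zeta_{n+1},\dots$. They require no moments of the starting values.

**Lemma 2.7 (Squaring in three steps).** *There is a $c_0\in(0,1]$, depending only on $d,\gamma,g,\kappa$, such that $x_n:=c_0h^7\|\Pi V_n\|$ satisfies*
$$
\mathbb E[x_{n+3}^2\mid\mathcal F_{n-1}]\ge x_n^4\qquad\text{on }\{x_n\ge1\},\quad n>m.
$$

*Proof.* Freeze $\mathcal F_{n-1}$. Write $\mathbb E$ and $\|\cdot\|_{L^2}$ for integration over $\zeta_n,\zeta_{n+1},\zeta_{n+2}$, and let $A=(\mathbb E\|\Pi V_{n+3}\|^2)^{1/2}$. Put $\Phi_1=0$ if $m=0$. We use the following fact twice: for a polynomial $P$ of degree at most two, $\mathbb EP(v+\zeta)-P(v)$ does not depend on $v$.

Fix a probe $\tau$. By (6), $V_{n+2}=\Phi(Y_{n+1})+z$, where $z$ is a function of $\zeta_n$. Integrating over $\zeta_{n+2}$ gives
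$$
\mathbb E[\chi\cdot(V_{n+3})_r\mid\zeta_n,\zeta_{n+1}]=\Psi(Y_{n+1}),\qquad\Psi(u)=\Psi_z(u)+\chi\cdot\Phi_1(u)_r+y,
$$
where $y\in\mathbb C$ is also a function of $\zeta_n$. Jensen's inequality yields $\|\Psi(Y_{n+1})\|_{L^2}\le|\chi|A$.

By Lemma 2.3, $D^2\Psi(u)[a,a']$ differs from $\mathrm ih^3s_rF_\tau(u)$ by a deterministic constant. Hence
$$
\mathbb E\big[D^2\Psi(Y_{n+1})[a,a']\bigm|\zeta_n\big]=\mathrm ih^3s_r\big(F_\tau(V_{n+1})+c'_\tau\big)
$$
for a deterministic $c'_\tau\in\mathbb C$. Apply Lemma 2.6 to $\zeta_{n+1}$ with $\zeta_n$ fixed, and then take the $L^2$-norm in $\zeta_n$. This gives $\|F_\tau(V_{n+1})+c'_\tau\|_{L^2}\le Ch^{-4}A$. Taking real parts and the weighted sum over the probes, we find a deterministic $c'\in\mathbb R$ with
$$
\|F(V_{n+1})+c'\|_{L^2}\le Ch^{-4}A. \tag{12}
$$

Next, $V_{n+1}=\Phi(V_n+\zeta_n)+z'$, where $z'$ is frozen. Apply Lemma 2.6 to $\zeta_n$ and the polynomial $\Theta_{z'}+c'$. Differentiation removes $c'$, and the last sum in Lemma 2.4 is bounded in modulus by $C$. Thus (12) gives
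$$
2h^2\,\mathbb E\,G(Y_n)\le Ch^{-5}A+C .
$$
Lemma 2.5 and Jensen's inequality give $\mathbb E\,G(Y_n)\ge g(0)^4\|\Pi V_n\|^2$. Therefore
$$
A\ge2c_0h^7\|\Pi V_n\|^2-C_1
$$
for some constants $c_0,C_1>0$. Decrease $c_0$ so that $c_0\le\min(1,1/C_1)$. Then $c_0h^7A\ge2x_n^2-1$, which is at least $x_n^2$ when $x_n\ge1$. ∎

**Lemma 2.8 (Entering the unstable region).** *For $t\ge1$ and $n\ge m+2$,*
$$
\mathbb P[x_n\ge t\mid\mathcal F_{n-2}]\ge\tfrac19\exp(-Cth^{-9}).
$$

*Proof.* Let $w$ be the field $x\mapsto e_1\cos(e_2\cdot x)+e_2\cos(2e_1\cdot x)$, which lies in $\Pi H_M$. At $j=2e_1+e_2$ we have $B(w,w)_j=\frac{\mathrm i}2\pi_j(e_1+2e_2)\ne0$. Hence $\|\Pi SB(w,w)\|\ge c$.

After freezing $\mathcal F_{n-2}$, we can write $x_n=\|P(\zeta_{n-1})\|$, where $P(y)=c_0h^7\Pi(\Phi(V_{n-1}+y)+z)$ and $z$ is fixed. For all $y$,
$$
P(y+\lambda w)+P(y-\lambda w)-2P(y)=-c_0h^8\lambda^2\,\Pi SB(w,w).
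$$
Choose $\lambda^2=Cth^{-8}$ so that the right side has norm at least $4t$. Then, for every $y$, one of $y$ and $y\pm\lambda w$ belongs to $E=\{\|P\|\ge t\}$. So some $\iota\in\{-1,0,1\}$ satisfies $\mathbb P[\zeta+\iota\lambda w\in E]\ge1/3$.

Put $y_0=\iota\lambda w/\sqrt{\kappa h}$. A shift of $Z$ in (11) and the Cauchy–Schwarz inequality give
$$
\tfrac13\le\mathbb E\big[\mathbf 1_E(\zeta)e^{\langle Z,y_0\rangle-\|y_0\|^2/2}\big]\le\mathbb P[\zeta\in E]^{1/2}e^{\|y_0\|^2/2}.
$$
Since $\|y_0\|^2\le Cth^{-9}$, the claim follows. ∎

We use the following case of the Carbery–Wright inequality [3, Theorem 8]. For each $D\in\mathbb N$ there is a constant $C_D$ such that every finite-dimensional Gaussian vector $Z$, every real polynomial $P$ of degree at most $D$, and every $\varepsilon>0$ satisfy
$$
\mathbb P\big[|P(Z)|<\varepsilon\,\mathbb E|P(Z)|\big]\le C_D\,\varepsilon^{1/D}. \tag{13}
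$$
The constant does not depend on the dimension.

**Lemma 2.9 (Events of instability).** *For $n\ge m+2$, the event*
$$
\Omega_n=\big\{x_{n+3j}\ge\exp(2^{j+2})\text{ for all }j\in\mathbb N_0\big\}
$$
*satisfies $\mathbb P[\Omega_n\mid\mathcal F_{n-2}]\ge\exp(-Ch^{-9})$.*

*Proof.* Choose $\Gamma>0$ with $C_{16}\sum_{j\ge0}e^{-(j+1)\Gamma/8}\le\frac12$. Put $t_j=\exp(2^{j+2}+(j+2)\Gamma)$, so that $t_{j+1}=e^{-(j+1)\Gamma}t_j^2$.

Let $l=n+3j$. Given $\mathcal F_{l-1}$, the vector $V_{l+3}$ is a polynomial of degree at most $8$ in $(\zeta_l,\zeta_{l+1},\zeta_{l+2})$. Thus $x_{l+3}^2$ has degree at most $16$. On $\{x_l\ge t_j\}$, its conditional mean is at least $t_j^4$ by Lemma 2.7. On this event, (13) gives
$$
\mathbb P[x_{l+3}<t_{j+1}\mid\mathcal F_{l-1}]\le C_{16}e^{-(j+1)\Gamma/8}.
$$
Summing over the first index at which a threshold is missed shows that $\mathbb P[\Omega_n\mid\mathcal F_{n-1}]\ge\frac12$ on $\{x_n\ge t_0\}$. Now apply Lemma 2.8 with $t=t_0$. ∎

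*Proof of Theorem 2.1.* Write $n\ge m+2$ as $n_0+3j$ with $n_0\in\{m+2,m+3,m+4\}$. Then $j+2\ge(n-m)/3$. Since $\|\Pi V_n\|\ge x_n$, Lemma 2.9 gives
$$
\mathbb P\big[\|\Pi V_n\|\ge\exp(2^{(n-m)/3})\big]\ge\exp(-Ch^{-9}). \tag{14}
$$
Given $V_n$, we have $\langle\Pi V_n,\zeta_n\rangle\ge0$ with probability at least $\frac12$. In that case $\|\Pi Y_n\|\ge\|\Pi V_n\|$. This proves (8).

For $i\in\{0,1,2\}$ let $E_i=\{\liminf_{j\to\infty}2^{-j}\ln x_{i+3j}>0\}$. This event contains $\Omega_n$ whenever $n\equiv i\pmod 3$. For these $n$, therefore, $\mathbb P[E_i\mid\mathcal F_{n-2}]\ge\exp(-Ch^{-9})$. By Lévy's zero–one law, the left side converges almost surely to $\mathbf 1_{E_i}$. Hence $\mathbb P[E_i]=1$. By the Borel–Cantelli lemma, almost surely $\|\zeta_n\|\le n$ for all large $n$. This proves (9). A stationary sequence cannot tend to infinity in probability, which gives the last assertion. ∎

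## 3. Divergence of the multilevel Monte Carlo method

Fix $T>0$, $\delta\in(0,1]$ and $g,\kappa,m$, and let $K$ be as in Theorem 2.1. Let $Y^l$, $l\in\mathbb N_0$, be Galerkin approximations on a common probability space, coupled in any way. For large $l$, assume that $Y^l$ is a scheme with $h=T2^{-l}$ and resolution $M_l\ge4K$. For a real test function $f$, put
$$
U_l=f(Y^l_{2^l}),\qquad U_{-1}=0,\qquad D_l=U_l-U_{l-1}.
$$
Let $D_{l,i}$, $l\ge0$, $i\ge1$, be independent, with $D_{l,i}$ distributed as $D_l$. The multilevel Monte Carlo approximations are
$$
\mathcal M_L=\sum_{l=0}^L\frac1{N_{L,l}}\sum_{i=1}^{N_{L,l}}D_{l,i}.
$$
We assume that $e^{\delta L}\le N_{L,l}\le e^{L/\delta}$ for large $L$ and all $l\le\log_2L$. For a suitable $\delta$, this includes the choice $N_{L,l}=2^{L-l}$ of [11], and every choice $\lceil2^{aL-bl}\rceil$ with $a,b>0$.

**Theorem 3.1 (Almost sure divergence of the multilevel method).** *Suppose that one of the following holds.*

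*(a) $f(u)=\|(-\Delta)^{s/2}u\|^2$ for some $s\ge0$. This includes the energy and the enstrophy.*

*(b) $f$ is measurable, $f(u)\ge\delta\|u\|^\delta-1/\delta$ for all $u$, and the sequence $(U_l)$ is tight.*

*Then, almost surely, $|\mathcal M_L|\ge\exp(\exp(L^{1/10}))$ for all large $L$.*

As in [11], the divergence comes from coarse levels, of order at most $\log L$. Cancellation between levels is excluded in [11] by comparing the largest samples. We use the concentration function $\mathcal Q(X,t)=\sup_x\mathbb P[x\le X\le x+t]$ instead. The Kolmogorov–Rogozin inequality [18] states that independent copies $X_1,\dots,X_N$ of a real random variable $X$ satisfy
$$
\mathcal Q(X_1+\dots+X_N,t)\le C\big(N(1-\mathcal Q(X,t))\big)^{-1/2},\qquad t>0, \tag{15}
$$
with an absolute constant $C$.

*Proof of Theorem 3.1.* Constants may now depend on all fixed data. Let $(U'_l)$ be an independent copy of $(U_l)$, with increments $D'_l$. Put $\lambda_l=\exp(2^{2^l/4})$. We first show that, for some $C_2\ge1$ and all large $l$,
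$$
\mathbb P[|U_l-U'_l|\ge\lambda_l]\ge\exp(-C_22^{9l}). \tag{16}
$$
In case (b) this follows from (8), because $U'_l$ is below a fixed constant with probability at least $\frac12$.

In case (a), write $Y^l_{2^l}=V+\zeta$ as in (6), and condition on $V$ and $U'_l$. The parts of $f(V+\zeta)$ that are linear and quadratic in $\zeta$ are uncorrelated. By (7), the conditional second moment of $U_l-U'_l$ is therefore at least
$$
4\kappa h\|\Pi(-\Delta)^sV\|^2\ge4\kappa h\|\Pi V\|^2 .
$$
Apply (13) to $(U_l-U'_l)^2$. It shows that $|U_l-U'_l|\ge c\sqrt h\|\Pi V\|$ with conditional probability at least $\frac12$. Now (14) gives (16).

Let $L$ be large, and let $l_*$ be the largest integer with $C_22^{9l_*}\le\delta L/2$. Then $cL^{1/9}\le2^{l_*}\le L$. Put $\lambda=\lambda_{l_*}/(l_*+1)$. Since $U_{l_*}=D_0+\dots+D_{l_*}$, inequality (16) yields a deterministic $l\le l_*$ with
$$
\frac{e^{-\delta L/2}}{l_*+1}\le\mathbb P[|D_l-D'_l|\ge\lambda]\le2\big(1-\mathcal Q(D_l,\lambda/2)\big).
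$$
Condition on all other levels of $\mathcal M_L$ and apply (15). We obtain
$$
\mathbb P\Big[|\mathcal M_L|\le\frac{\lambda}{4N_{L,l}}\Big]\le\mathcal Q\Big(\sum_{i=1}^{N_{L,l}}D_{l,i},\frac\lambda2\Big)\le C\sqrt L\,e^{-\delta L/4}.
$$
The right side is summable in $L$. Moreover, for large $L$,
$$
\frac{\lambda}{4N_{L,l}}\ge\frac{\exp(2^{cL^{1/9}/4}-L/\delta)}{4(L+1)}\ge\exp(\exp(L^{1/10})).
$$
The Borel–Cantelli lemma proves the theorem. ∎

## 4. Divergence for the stochastic Burgers and Kuramoto–Sivashinsky equations

Consider mean-zero solutions on $\mathbb R/2\pi\mathbb Z$ of
$$
dX_t=(\mathcal LX_t-X_t\partial_xX_t)\,dt+dW_t,\qquad \mathcal L=\nu\partial_x^2\quad\text{or}\quad\mathcal L=-\nu\partial_x^4-\partial_x^2 .
$$
We adapt the setting of Section 2. Let $H_M$ consist of the real trigonometric polynomials with mean zero and degree at most $M$. Let $b_j(v,w)=jvw$, so that $B(u,u')=\partial_x(uu')$. Take $K=2$ and $M\ge8$. Let $s_k$ be any nonnegative even symbol that vanishes for $|k|>M$ and satisfies $\kappa\le s_k\le1/\kappa$ for $|k|\le4$. The assumptions on $R$, $\Phi_i$ and $\zeta_n$ are unchanged.

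For small $h$, this covers the methods of Section 2.1 for both equations, with any covariance $Q\ge\kappa_0\Pi$. Space-time white noise is included.

**Theorem 4.1 (Divergence in one space dimension).** *In this setting, (8) and (9) hold for all $h\in(0,1]$, with $C$ depending only on $\kappa$. The conclusions of Corollary 2.2 and Theorem 3.1 hold as well.*

*Proof.* Use the single probe $p=q=1$, $\alpha=\beta=\chi=1$, with weight $1$, and take $\mathcal A_p=\{1\}$. There are no orthogonality constraints in the scalar case. Lemmas 2.3 and 2.4 use only the convolution structure of $B$, together with $u_0=0$ and $b_0=0$, so they remain valid.

We have $\mu_\tau(k,v)=2(1-k^2)|v|^2$. Hence
$$
\varphi(k,v)=s_{k+1}s_{k-1}(k^2-1)|v|^2\ge0\qquad(k\ne0).
$$
Every summand of $\psi$ is therefore nonnegative. For $|k|\in\{1,2\}$, the summand with $p=\operatorname{sgn}k$ is at least $\kappa^4|v|^2$. Thus $G(u)\ge\kappa^4\|\Pi u\|^2$, which replaces Lemma 2.5. In Lemma 2.8 take $w=\cos x$, for which $B(w,w)=-\sin2x$. The remaining arguments of Sections 2 and 3 apply without change. ∎

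## Appendix: Proof of Lemma 2.5

We first choose probes that make $\varphi(k,\cdot)$ positive, except near the origin and near the boundary of $\Lambda_M$. We then show that, in the sum defining $\psi$, the positive terms outweigh the exceptional ones. All probes will have the same difference $p-q$. This keeps their weights $s_{k+p}s_{k-q}$ comparable even when $g$ decays exponentially.

**Lemma A.1 (Choice of the probes).** *There are finitely many probes with $p-q=2e_1$, and real weights $\lambda_\tau$, such that*
$$
\sum_\tau\lambda_\tau(\alpha\cdot k)(\beta\cdot k)(v\cdot r)(v\cdot\chi)=|k|^2|v|^2-d\,(k\cdot v)^2\qquad\text{for all }k,v\in\mathbb R^d.
$$

*Proof.* Let $\mathcal S$ be the real span of the polynomials $(\alpha\cdot k)(\beta\cdot k)(v\cdot r)(v\cdot\chi)$ over all probes with $p-q=2e_1$.

Let $x\in\mathbb Z^d$ have two nonzero coordinates, let $\chi\perp x$, and let $J$ be a real antisymmetric matrix. For $t\in\{1,2\}$, take $p=tx+e_1$, $q=tx-e_1$, $\alpha=Jp$ and $\beta=Jq$. This shows that
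$$
\big[t^2(k\cdot Jx)^2-(k\cdot Je_1)^2\big](v\cdot x)(v\cdot\chi)\in\mathcal S .
$$
The two values of $t$ separate the two terms. As $J$ varies, $Jx$ runs through the vectors orthogonal to $x$, and $Je_1$ runs through those orthogonal to $e_1$. Hence
$$
(k\cdot y)^2(v\cdot x)(v\cdot\chi)\in\mathcal S\qquad\text{whenever }y\perp x\text{ or }y\perp e_1. \tag{17}
$$

Fix $i\ne j$ and put $D=v_i^2-v_j^2$. In (17), take $x=e_i\pm e_j$ and $y=\chi=e_i\mp e_j$, and average over the sign. This gives $(k_i^2+k_j^2)D\in\mathcal S$. One of $e_i,e_j$ is orthogonal to $e_1$ and may also serve as $y$. Therefore both $k_i^2D$ and $k_j^2D$ belong to $\mathcal S$.

Next take $x=2e_i\pm e_j$ and $y=\chi=e_i\mp2e_j$, and average again. This gives
$$
2(k_i^2+4k_j^2)D+12k_ik_jv_iv_j\in\mathcal S .
$$
Hence $k_ik_jv_iv_j\in\mathcal S$. The lemma follows from the identity
$$
|k|^2|v|^2-d\,(k\cdot v)^2=-\sum_{i\ne j}\big[k_i^2(v_i^2-v_j^2)+d\,k_ik_jv_iv_j\big],
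$$
where the sum runs over ordered pairs. ∎

We fix these probes and weights.

**Lemma A.2 (Positivity at intermediate frequencies).** *There are $L\in\mathbb N$ and $C_0>0$, depending only on $d$, such that $|p|,|q|,|r|\le L$ for all the probes and the following holds. If $h$ is below a positive threshold depending only on $d$ and $g$, then for all $k\ne0$ and $v\in k^\perp$,*
$$
|\varphi(k,v)|\le C_0\,g_{k+e_1}^2|k|^2|v|^2 .
$$
*If, in addition, $|k|\ge L$ and $|k|_*\le M-L$, then*
$$
\varphi(k,v)\ge\tfrac12\,g_{k+e_1}^2|k|^2|v|^2 .
$$

*Proof.* In this proof, the constants in $O(\cdot)$ depend only on $d$. We have
$$
b_{p+k}(v,\alpha)=\pi_{p+k}[(v\cdot p)\alpha+(\alpha\cdot k)v].
$$
If $p+k\ne0$, then $|v-\pi_{p+k}v|=|v\cdot p|/|p+k|=O(|v|/|k|)$. If $p+k=0$, then $\alpha\cdot k=0$. This gives the first of the estimates
$$
b_{p+k}(v,\alpha)=(\alpha\cdot k)v+O(|v|),\qquad b_{q-k}(\bar v,\beta)=-(\beta\cdot k)\bar v+O(|v|),
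$$
and the second follows in the same way. Since $\chi\cdot b_r(y,y')=(y\cdot r)(y'\cdot\chi)+(y'\cdot r)(y\cdot\chi)$, we obtain
$$
\mu_\tau(k,v)=-2(\alpha\cdot k)(\beta\cdot k)\operatorname{Re}\big[(v\cdot r)(\bar v\cdot\chi)\big]+O(|k||v|^2).
$$
Both $\operatorname{Re}v$ and $\operatorname{Im}v$ are orthogonal to $k$. Applying Lemma A.1 to each of them gives
$$
-\tfrac12\sum_\tau\lambda_\tau\operatorname{Re}\mu_\tau(k,v)=|k|^2|v|^2\big(1+O(1/|k|)\big),\qquad \mu_\tau(k,v)=O(|k|^2|v|^2). \tag{18}
$$

By (5), the Hessian of $x\mapsto\ln g(h|x|^2)$ has norm at most $C_gh$ on all of $\mathbb R^d$. The points $k+p$ and $k-q$ equal $k+e_1\pm r/2$. Taylor's formula therefore shows that
$$
g_{k+p}\,g_{k-q}/g_{k+e_1}^2\to1\qquad\text{as }h\to0,\text{ uniformly in }k. \tag{19}
$$
Once this ratio is at most $2$, the second estimate in (18) gives the first assertion.

Choose $L$ to bound all $|p|,|q|,|r|$ and so large that the relative error in (18) is at most $\frac14$ for $|k|\ge L$. If $|k|_*\le M-L$, then $k+p$ and $k-q$ belong to $\Lambda_M$. For small $h$, (18) and (19) now give the second assertion. ∎

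**Lemma A.3 (Transfer between frequencies).** *Let $k,p\in\mathbb Z^d\setminus\{0\}$ form the angle $\vartheta$, and let $v\in k^\perp$ with $|v|=1$. Then*
$$
\sin^2\vartheta\,\min\big(|k|,\big||p|-|k|\big|\big)^2\le E(k,p,v):=\sum_{\alpha\in\mathcal A_p}|b_{k+p}(v,\alpha)|^2\le4d\,|k+p|^2 .
$$

*Proof.* The upper bound follows from $|b_j(v,w)|\le2|j||v||w|$.

For the lower bound we may assume that $\sin\vartheta\ne0$. Let $J$ be a rotation by a right angle in the plane spanned by $k$ and $p$, and let $\alpha=Jp/|p|$. By the Cauchy–Schwarz inequality, $E(k,p,v)\ge|b_{k+p}(v,\alpha)|^2$. Write $v=tJk/|k|+v'$ with $t\in\mathbb C$ and $v'$ orthogonal to the plane. Since $Jp\cdot k=-Jk\cdot p$,
$$
b_{k+p}(v,\alpha)=\frac{Jk\cdot p}{|k||p|}\,\pi_{k+p}\big[tJ(p-k)-|k|v'\big].
$$
Consequently,
$$
|b_{k+p}(v,\alpha)|^2=\sin^2\vartheta\,\Big(|t|^2\frac{(|p|^2-|k|^2)^2}{|k+p|^2}+|k|^2|v'|^2\Big).
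$$
Now use $|k+p|\le|k|+|p|$ and $|t|^2+|v'|^2=1$. ∎

*Proof of Lemma 2.5.* Let $K\ge4L$ be a multiple of $4$. All further lower bounds on $K$ will depend only on $d$ and $\gamma$. Let $M\ge4K$. Take $h$ so small that Lemma A.2 applies and $g_j\ge g(0)/2$ for $|j|\le3K+1$.

Fix $k\in\Lambda_M\setminus\{0\}$ and a unit vector $v\in k^\perp$. It suffices to show that $\psi(k,v)\ge g(0)^4$ if $|k|\le2K$, and that $\psi(k,v)\ge0$ otherwise.

Call $j\in\Lambda_M$ *regular* if $|j|\ge L$ and $|j|_*\le M-L$, and *irregular* otherwise. Put $\omega_j=g_j^2g_{j+e_1}^2$. For $0<|p|\le K$ write $j=k+p$, and let $I_p$ be the contribution of $p$ to $\psi(k,v)$. If $j\notin\Lambda_M$, then $I_p=0$. Otherwise, Lemmas A.2 and A.3 give
$$
I_p\ge\tfrac12\omega_j|j|^2E(k,p,v)\quad(j\text{ regular}),\qquad I_p\ge-4dC_0\,\omega_j|j|^4\quad(j\text{ irregular}). \tag{20}
$$

*Case 1: $|k|\le2K$.* Here $|j|_*\le3K\le M-L$, so $j$ is irregular only if $|j|<L$. The irregular terms therefore sum to at least $-C_3g(0)^4$, where $C_3=4dC_0L^4(2L+1)^d$.

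Choose $i$ with $|k_i|$ minimal. Let $t=K$ if $|k|\le K/2$, and $t=K/4$ otherwise. Take $p=\pm te_i$ with $k\cdot p\ge0$. Then
$$
\sin^2\vartheta\ge\tfrac12,\qquad\min\big(|k|,\big||p|-|k|\big|\big)\ge1,\qquad|j|\ge K/4\ge L,\qquad\omega_j\ge g(0)^4/16 .
$$
By (20) and Lemma A.3, $I_p\ge g(0)^4K^2/1024$. All other regular terms are nonnegative. Hence $\psi(k,v)\ge g(0)^4$ if $K^2\ge1024(C_3+1)$.

*Case 2: $|k|>2K$.* Here $L\le|k|/2\le|j|\le3|k|/2$. So $j$ is irregular only if $M-L<|j|_*\le M$.

We first count the irregular $j$. For such a point, choose $y\in\mathbb R^d$ with $y\cdot j=|j|_*$ and $y\cdot x\le|x|_*$ for all $x$. Then $|y|\ge\gamma$, so $|y_i|\ge\gamma/\sqrt d$ for some $i$. With $L'=\lceil L\sqrt d/\gamma\rceil$, one of the points $j\pm L'e_i$ therefore lies outside $\Lambda_M$. By convexity, each line parallel to $e_i$ contains at most $2L'$ points of $\Lambda_M$ with this property. Hence there are at most $2dL'(2K+1)^{d-1}$ irregular terms.

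Next we locate them. Put $\theta=k/|k|$ and $\eta=\gamma^2/8$, and assume $\gamma K\ge2L$ and $\eta K\ge4$. If $|p|\le K$ and $-p\cdot\theta\ge(1-\eta)K$, then $|p+K\theta|\le\sqrt{2\eta}\,K=\gamma K/2$. It follows that
$$
|k+p|_*\le|k-K\theta|_*+\gamma K/2=|k|_*-K|\theta|_*+\gamma K/2\le M-L .
$$
Such $p$ give regular $j$. Thus every irregular $j$ satisfies
$$
|j|\ge j\cdot\theta>|k|-K+\eta K. \tag{21}
$$

Now choose a unit vector $\theta'\perp\theta$. Let $\mathcal G$ be the set of lattice points in the ball with radius $\eta K/16$ and center
$$
-(1-\eta/4)K\theta+(\eta/8)K\theta' .
$$
For large $K$ we have $\#\mathcal G\ge c_1K^d$, where $c_1>0$ depends only on $d$ and $\gamma$. Each $p\in\mathcal G$ satisfies
$$
|p|\le K,\qquad|p+K\theta|\le\eta K/2,\qquad p\cdot\theta'\ge\eta K/16 .
$$
Hence $j=k+p$ is regular and $\sin\vartheta\ge\eta/16$. Using Lemma A.3, we get
$$
|j|\le|k|-K+\eta K/2,\qquad E(k,p,v)\ge(\eta|k|/32)^2\qquad(p\in\mathcal G). \tag{22}
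$$

Put $g_*=g\big(h(|k|-K+3\eta K/4)^2\big)$. Since $g$ is nonincreasing and $\eta K/4\ge1$, inequality (21) gives $\omega_j\le g_*^4$ for irregular $j$. Likewise, (22) gives $\omega_j\ge g_*^4$ for $p\in\mathcal G$. Inserting these bounds into (20), we obtain
$$
\psi(k,v)\ge g_*^4|k|^4\big(c_2K^d-C_4K^{d-1}\big),
$$
where $c_2,C_4>0$ depend only on $d$ and $\gamma$. The right side is nonnegative for $K\ge C_4/c_2$. ∎
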